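\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ve}{\varepsilon}

\title[Complex ABP estimate with drift]{Complex Alexandrov-Bakelman-Pucci estimate with drift and its critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the complex Alexandrov-Bakelman-Pucci estimate of J. Liu to the inequality $\det(-u_{i\bar j})^{1/n}\le f+b|\nabla u|$ in $\CC^n$, $n\geq2$. For a drift $b\in L^q$ with $q>2n$, we show that $\sup u$ is controlled by $\|f\|_{L^p}$ if $\frac{n-1}{p}+\frac1q<\frac12$, and that it is not if $\frac{n-1}{p}+\frac1q>\frac12$. The real theory requires $p\geq 2n$. On the critical line we prove an estimate with the optimal dependence on a small drift, which reduces to Liu's theorem when $b=0$. We apply it to Monge-Amp\`ere equations with a gradient term on Hermitian manifolds.
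\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In its full form, the Alexandrov-Bakelman-Pucci (ABP) estimate allows a first order term. Let $\Omega\subset\RR^N$ be bounded, and let $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ satisfy $|\det\nabla^2u|^{1/N}\le f+b|\nabla u|$ wherever $\nabla^2u\le0$. Then
\[
\sup_\Omega u\le\sup_{\partial\Omega}u+C\|f\|_{L^N},
\]
where $C$ depends on $N$, the diameter of $\Omega$ and $\|b\|_{L^N}$; see \cite[Section 9.1]{GT}. In $\CC^n$ one has
\begin{equation}\label{realcomplex}
|\det\nabla^2u|\le4^n\det(u_{i\bar j})^2\qquad\text{where $\nabla^2u$ is semidefinite},
\end{equation}
so the same estimate holds for the complex Hessian if $f,b\in L^{2n}$. J. Liu \cite[Theorem 1.1]{Liu} showed that without the drift $b$, the exponent $2n$ can be lowered to $n$, up to a logarithmic weight. Put
\[
\Gamma^-=\{x\in\Omega : -\ddc u(x)>0,\ u(x)>\sup\nolimits_{\partial\Omega}u\},
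\]
and let $\Phi$ be positive and increasing with $\int_0^\infty\Phi^{-1/n}\le\Lambda$. His estimate on the unit ball $B_1$ reads
\begin{equation}\label{liu}
\sup_{B_1}u\le\sup_{\partial B_1}u+c_1+c_2\left(\int_{\Gamma^-}\det(-u_{i\bar j})\,\Phi(\log\det(-u_{i\bar j}))\right)^{\frac1n}.
\end{equation}

In this paper we restore the drift and determine how far the exponent can then be lowered. Throughout, $n\ge2$, Lebesgue measure on $\CC^n$ is normalized by $|B_1|=1$, and functions are extended by zero outside their domains. For $f\geq0$ on $B_1$ with decreasing rearrangement $f^*$, set
\[
\cN(f)=\int_0^1\left(\int_0^tf^*(s)^n\,ds\right)^{\frac1n}\frac{dt}{t},\qquad
\|f\|_{p,1}=\int_0^\infty|\{f>\lambda\}|^{\frac1p}\,d\lambda .
\]
The second quantity is the norm of the Lorentz space $L^{p,1}$, and $L^r\subset L^{p,1}\subset L^p$ for $r>p$. For $2n\le q\le\infty$, define the \emph{critical exponent} $p_*\in[2n-2,2n]$ by
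\[
\frac{n-1}{p_*}+\frac1q=\frac12 .
\]
We have $p_*>n$, except that $p_*=n$ when $(n,q)=(2,\infty)$.

\begin{theorem}\label{main}
Let $2n<q\le\infty$, let $\Omega\subset B_1$ be open, and let $u\in C^2(\Omega)\cap C^0(\bar\Omega)$. Suppose that $f,b\ge0$ are measurable, $\|b\|_{L^q}\le\beta$, and
\begin{equation}\label{ineq}
\det(-u_{i\bar j})^{\frac1n}\le f+b|\nabla u|\qquad\text{a.e. on }\Gamma^- .
\end{equation}
Then there is a constant $C$, depending only on $n,q,\beta$, such that
\begin{equation}\label{est}
\sup_\Omega u\le\sup_{\partial\Omega}u+C\left(\cN(f)+\|b\|_{L^q}^{\frac1{n-1}}\|f\|_{p_*,1}\right).
\end{equation}
If $(n,q)=(2,\infty)$, the last term can be omitted.
\end{theorem}

The quantity $\cN(f)$ is the one dictated by radial solutions without drift, and it is dominated by the Orlicz expression in \eqref{liu}. Thus Theorem \ref{main} contains Liu's theorem as the case $b=0$; see Corollary \ref{orlicz}. The new content is the drift, and the next theorem shows that its contribution to \eqref{est} has the right form.

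\begin{theorem}\label{sharp}
Let $2n\le q\le\infty$ and $(n,q)\ne(2,\infty)$. For every $\eta>0$ there are triples $(u_\ve,f_\ve,b_\ve)$, defined for small $\ve>0$, which satisfy \eqref{ineq} on $B_1$ and
\[
\sup_{B_1}u_\ve-\sup_{\partial B_1}u_\ve\ge\frac12,\qquad \|b_\ve\|_{L^q}\le C_n\eta^{n-1},\qquad\|f_\ve\|_{p_*,1}\le\frac{C_n}{\eta},
\]
while $\cN(f_\ve)\to0$ and $\|f_\ve\|_{L^p}\to0$ for every $p<p_*$, as $\ve\to0$. In particular, in \eqref{est} the exponent $p_*$ cannot be lowered and the power $\frac1{n-1}$ cannot be raised. For $q<2n$ the maximum principle fails even when $f=0$.
\end{theorem}

For bounded drift the critical exponent is $2n-2$. So in $\CC^2$, estimate \eqref{liu} tolerates a bounded drift with no loss of integrability. For $n\ge3$, an arbitrarily small bounded drift moves the threshold from $n$ to $2n-2$. For linear operators we obtain the following statement, which involves no ellipticity constants.

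\begin{corollary}\label{linear}
Let $(a^{i\bar j})$ be a positive definite Hermitian matrix function on $\Omega\subset B_1$, let $\mathcal D=\det(a^{i\bar j})^{1/n}$, and let $V$ be a real vector field, all measurable. Let $2n<q\le\infty$ and $p>p_*$. If $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ satisfies $a^{i\bar j}u_{i\bar j}+V\cdot\nabla u\ge g$, then
\[
\sup_\Omega u\le\sup_{\partial\Omega}u+C\|g^-/\mathcal D\|_{L^p(\Gamma^-)},
\]
where $C$ depends only on $n,p,q$ and an upper bound for $\|V/\mathcal D\|_{L^q}$.
\end{corollary}

The use of \eqref{realcomplex} for uniform estimates goes back to Cheng and Yau, and was developed by B{\l}ocki \cite{Bl} and Sz\'ekelyhidi \cite{Sz}. Wang \cite{Wa} and Dinew and Dinew \cite{DD} proved complex ABP estimates on the convex contact set, where the exponent $2n$ is optimal. Exponents close to $n$ originate in Ko{\l}odziej's theorem \cite{Ko}. Abja, Dinew and Olive \cite{ADO}, following the real argument of Kuo and Trudinger \cite{KT}, deduced from it a maximum principle for $p>n$. Sun \cite{Sun} and Liu \cite{Liu} reached logarithmic weights by the auxiliary equation method of Chen and Cheng \cite{CC} and Guo, Phong and Tong \cite{GPT}. These estimates with $p<2n$ contain no first order term. For real operators, exponents below the dimension are available under ellipticity or cone conditions; see Chen, Trudinger and Wang \cite{CTW}, who also describe earlier work on drifts in that setting. As far as we know, the only previous estimate for \eqref{ineq} with $b\neq0$ is the classical one, with $p=2n$.

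The obstacle is that a comparison function must now have a controlled gradient, and solutions of the complex Monge-Amp\`ere equation with rough data are too irregular for this. We use subsolutions instead. They are built over a convex background, which is chosen by solving real Monge-Amp\`ere equations on the coordinate hyperplanes. Up to a bounded part, their gradients then obey the weak $L^2$ bound known for the Laplace equation in \emph{one} complex variable (Lemma \ref{key}). This is the source of the number $\frac12$ in the definition of $p_*$.

As an application, we bound solutions of Monge-Amp\`ere equations whose right-hand side grows like $|\nabla\varphi|^n$. A different kind of gradient term, placed inside the determinant, was studied by Tosatti and Weinkove \cite{TW}.

\begin{theorem}\label{manifold}
Let $(M^n,\omega)$ be a compact Hermitian manifold, $2n<q\le\infty$ and $p>p_*$. Let $f,b\geq0$, and suppose that $\varphi\in C^2(M)$ satisfies
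\[
\omega+\ddc\varphi\ge0,\qquad(\omega+\ddc\varphi)^n\le(f+b|\nabla\varphi|_\omega)^n\omega^n,\qquad\sup_M\varphi=0 .
\]
Then $\varphi\ge-C$, where $C$ depends only on $M,\omega,p,q$ and upper bounds for $\|f\|_{L^p}$ and $\|b\|_{L^q}$.
\end{theorem}

One question is not settled here. For $q>2n$ and $p_*>n$, we do not know whether the Lorentz norm in \eqref{est} can be replaced by the $L^{p_*}$ norm.

Section \ref{sec2} contains the proofs of Theorem \ref{main} and its corollaries. Theorem \ref{manifold} is proved in Section \ref{sec3} and Theorem \ref{sharp} in Section \ref{sec4}. Two elementary lemmas are proved in the appendix.

\section{Complex ABP estimate with drift}\label{sec2}

For a constant positive definite Hermitian matrix $a$ with $\det a=1$, write $\Delta_a=\frac1na^{i\bar j}\partial_i\partial_{\bar j}$. Following Gaveau's description of the Monge-Amp\`ere operator \cite{Ga}, we call a plurisubharmonic (psh) function $\phi$ a \emph{barrier} for $g\in L^1_{loc}$ if
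\[
\Delta_a\phi\ge g\quad\text{as distributions, for every such }a .
\]
For smooth $\phi$ this means $\det(\phi_{i\bar j})^{1/n}\ge g$. The condition is linear in $(\phi,g)$, so it is preserved by sums, mollification and $L^1_{loc}$ limits. The following fact is proved in the appendix.

\begin{lemma}\label{contact}
If $\phi\le\tilde\phi$ are psh and $\phi$ is a barrier for $g\ge0$, then $\tilde\phi$ is a barrier for $g1_{\{\tilde\phi=\phi\}}$.
\end{lemma}

We use three known results.
\begin{enumerate}[(A)]
\item \cite{CNS} On a ball of $\RR^N$, $N\ge2$, the problem $\det\nabla^2\theta=G$ with zero boundary values has a smooth strictly convex solution if $G>0$ is smooth up to the boundary. By the classical ABP estimate, $\sup|\theta|\le C(\int G)^{1/N}$.
\item \cite{CKNS} On a ball of $\CC^n$, the problem $\det(\phi_{i\bar j})=G(z,\phi)$ with smooth boundary values has a psh solution, smooth up to the boundary, if $G$ is smooth, positive and nondecreasing in $\phi$.
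\item \cite[Lemma 2.5.1]{Ko} There are $\alpha_0,C>0$ such that $\int_{B_2}e^{-\alpha_0\chi}\le C$ for every psh $\chi\in C^\infty(\bar B_2)$ with $\chi|_{\partial B_2}=0$ and $\int_{B_2}\det(\chi_{i\bar j})\le1$.
\end{enumerate}

The next lemma is the main step. In it and in Lemma \ref{trunc}, all constants depend only on $n$.

\begin{lemma}\label{key}
Let $m,T>0$, and let $f\ge0$ on $B_1$ satisfy $\int f^n\le m$. Then $f$ has a barrier $\phi\le0$ on $B_2$ such that
\begin{equation}\label{expint}
\int_{B_2}\exp\left(-\alpha m^{-\frac1n}(\phi+C_0T)\right)\le C_0,
\end{equation}
and, for every measurable $A\subset B_2$,
\begin{equation}\label{weakL2}
\int_A|\nabla\phi|\le C_1\left(T|A|+T^{1-n}m|A|^{\frac12}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cK$ be the set of barriers $\phi\le0$ for $f$ on $B_2$ that satisfy \eqref{expint}. This set is convex. It is compact in $L^1_{loc}(B_2)$, by the compactness of $L^1$-bounded families of psh functions and Fatou's lemma. For a real vector field $X\in C_c^\infty(B_2)$, put
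\[
\rho(X)=C_1\left(T\|X\|_{L^1}+T^{1-n}m\|X\|_{2,1}\right).
\]
This is a rearrangement invariant norm. We claim that, for suitable $\alpha,C_0,C_1$,
\begin{equation}\label{claim}
\text{for each $X$ there is $\phi\in\cK$ with }\int X\cdot\nabla\phi\le\rho(X).
\end{equation}

The claim implies the lemma. Indeed, the function $J(\phi,X)=\int X\cdot\nabla\phi-\rho(X)$ is continuous and affine in $\phi\in\cK$, and concave in $X$. The minimax theorem \cite{Fan} gives $\min_\phi\sup_XJ=\sup_X\min_\phi J\le0$, so a single $\phi\in\cK$ works for all $X$. For $A\Subset B_2$, let $X$ run through mollifications of $1_A\nabla\phi/|\nabla\phi|$. Mollification does not increase $\rho$, so \eqref{weakL2} follows, first for such $A$ and then for all $A$.

We now prove \eqref{claim} for a fixed $X\ne0$. Let $F>0$ be smooth on $\bar B_2$ with $\int F\le2m$. It suffices to construct a barrier $\phi\le0$ for $F^{1/n}$ that satisfies \eqref{expint} and the inequality in \eqref{claim}. We may then let $F\to f^n$ in $L^1$ and pass to a subsequential limit.

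\smallskip
\emph{Step 1: the background.} Write $\hat z_j\in\CC^{n-1}$ for the variables other than $z_j$. Let $X_j$ be the complex components of $X$, so that $X\cdot\nabla=2\operatorname{Re}\sum X_j\partial_j$. Define
\[
W_j(z)=\frac1\pi\int_\CC\frac{X_j(\zeta,\hat z_j)}{z_j-\zeta}\,dA(\zeta),\qquad\gamma_j(\hat z_j)=\sup_{z_j}|W_j(z)| .
\]
Then $\partial_{\bar j}W_j=X_j$, and $\gamma_j$ is continuous with compact support. A planar set $E$ satisfies $\int_E|\zeta|^{-1}dA\le C\,\mathrm{Area}(E)^{1/2}$. Hence
\[
\gamma_j(\hat z_j)\le C\int_0^\infty\mathrm{Area}\{\zeta:|X(\zeta,\hat z_j)|>\lambda\}^{\frac12}\,d\lambda,
\]
and Minkowski's inequality gives $\|\gamma_j\|_{L^2(\CC^{n-1})}\le C\|X\|_{2,1}$. On the closed ball of radius $3$ in $\CC^{n-1}$ we can therefore choose a smooth $g_j>0$ with
\begin{equation}\label{gj}
g_j\ge T^{n-1}\gamma_j/\|X\|_{2,1},\qquad\|g_j\|_{L^2}\le CT^{n-1}.
\end{equation}
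Let $\theta_j(\hat z_j)$ be the solution of $\det\nabla^2\theta_j=g_j^2$ on that ball given by (A). Then $-CT\le\theta_j\le0$, and convexity gives $|\nabla\theta_j|\le CT$ on the ball of radius $2$. By \eqref{realcomplex}, the complex Hessian of $\theta_j$ in the variables $\hat z_j$ has determinant at least $2^{1-n}g_j$. The sum $\theta=\sum_j\theta_j$ is strictly convex on $\bar B_2$, and
\[
-CT\le\theta\le0,\qquad|\nabla\theta|\le CT .
\]

\smallskip
\emph{Step 2: the auxiliary equation.} Fix $\delta>0$ with $2\delta\|\operatorname{div}X\|_{L^1}\le T\|X\|_{L^1}$. Then fix $\ve>0$ with $e^{-\delta/\ve}\int_{B_2}\det(\theta_{i\bar j})\le m$. Using (B), solve
\begin{equation}\label{aux}
\det(\phi_{i\bar j})=F+e^{\psi/\ve}\det(\theta_{i\bar j}),\qquad\phi=\theta+\psi,\qquad\psi|_{\partial B_2}=0 .
\end{equation}
The exponential term is Berman's penalization of an envelope \cite{Be}. Clearly $\phi$ is a barrier for $F^{1/n}$. Also solve $\det(\chi_{i\bar j})=F$ with $\chi$ psh and $\chi|_{\partial B_2}=0$. We have
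\[
\chi\le\psi\le0 .
\]
Indeed, at an interior maximum of $\psi$ we would have $\det(\phi_{i\bar j})\le\det(\theta_{i\bar j})$, which forces $\psi<0$ there. At an interior minimum of $\psi-\chi$ we would have $\det(\phi_{i\bar j})\ge\det(\theta_{i\bar j})+F$, which forces $\psi\ge0\ge\chi$ there. Thus $\chi-CT\le\phi\le0$, and \eqref{expint} follows from (C) applied to $(2m)^{-1/n}\chi$.

\smallskip
\emph{Step 3: the mass on complex lines.} Let $\kappa$ be a smooth concave function with $\kappa=0$ on $[-\delta,\infty)$ and $\kappa'=1$ on $(-\infty,-2\delta]$. Then $\tilde\psi=\kappa(\psi)$ has compact support in $B_2$, and $|\psi-\tilde\psi|\le2\delta$. Write $\omega_\phi=\ddc\phi$ and $\omega_\theta=\ddc\theta$. The form $S=\sum_{k=1}^{n-1}\omega_\phi^k\wedge\omega_\theta^{n-1-k}$ is closed and positive. As in the comparison principle of Bedford and Taylor \cite{BT}, integration by parts gives
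\begin{align*}
\int\kappa'(\psi)\left(\omega_\phi^n-\omega_\phi\wedge\omega_\theta^{n-1}\right)&=\int\kappa'(\psi)\,\ddc\psi\wedge S\\
&=-\int\kappa''(\psi)\sqrt{-1}\,\partial\psi\wedge\bar\partial\psi\wedge S\ \ge\ 0 .
\end{align*}
Since $\omega_\theta\ge\ddc\theta_j$ and $\theta_j$ does not depend on $z_j$, the density of $\omega_\phi\wedge\omega_\theta^{n-1}$ is at least $C^{-1}g_j\phi_{j\bar j}$. Moreover $0\le\kappa'\le1$, and $\psi<-\delta$ wherever $\kappa'(\psi)\neq0$. By \eqref{aux} and the choice of $\ve$,
\[
\int\kappa'(\psi)\,g_j\,\phi_{j\bar j}\le C\int\kappa'(\psi)\det(\phi_{k\bar l})\le Cm .
\]
Next, $\tilde\psi_{j\bar j}\le\kappa'(\psi)\psi_{j\bar j}\le\kappa'(\psi)\phi_{j\bar j}$, and the last expression is nonnegative. The integral of $\tilde\psi_{j\bar j}$ over each line $\{\hat z_j=\text{const}\}$ vanishes, and $g_j$ is constant on such a line. Therefore
\begin{equation}\label{linemass}
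\int g_j|\tilde\psi_{j\bar j}|\le2\int\kappa'(\psi)\,g_j\,\phi_{j\bar j}\le Cm .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By \eqref{gj} and \eqref{linemass},
\[
\int X\cdot\nabla\tilde\psi=-2\operatorname{Re}\sum_j\int W_j\tilde\psi_{j\bar j}\le2\sum_j\int\gamma_j|\tilde\psi_{j\bar j}|\le CT^{1-n}m\|X\|_{2,1}.
\]
The remaining part of $\int X\cdot\nabla\phi$ is
\[
\int X\cdot\nabla\theta-\int(\psi-\tilde\psi)\operatorname{div}X\le CT\|X\|_{L^1}.
\]
This proves \eqref{claim}.
\end{proof}

We now cut off the large values of the gradient, at the price of a small exceptional set. The argument is a one-sided version of the Lipschitz truncation of Acerbi and Fusco \cite{AF}, and it preserves plurisubharmonicity. Put
\[
\ell(v)=n+\log(1/v),\qquad0<v\le1 .
\]

\begin{lemma}\label{trunc}
Let $f$ and $m$ be as in Lemma \ref{key}, let $0<v\le1$, and let $T\ge m^{1/n}\ell(v)$. Then there are a set $Z\subset B_1$ with $|Z|\le v$, a function $w\ge0$ on $B_1$, and a barrier $\phi$ for $f1_{B_1\setminus Z}$ on $B_1$, such that
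\[
|\phi|\le CT,\qquad|\nabla\phi|\le CT+w,\qquad w^*(t)\le CT^{1-n}m\,\max(t,v)^{-\frac12}.
\]
\end{lemma}

\begin{proof}
Let $\phi_0$ be given by Lemma \ref{key}, and put $\mu=T^{1-n}m$. By \eqref{expint} and the lower bound on $T$, we have $|\{\phi_0<-C_2T\}|\le v/2$ for a large $C_2$. Let $\phi_1=\max(\phi_0,-C_2T)$ and $h=(|\nabla\phi_0|-C_1T)_+1_{B_2}$, so that $|\nabla\phi_1|\le C_1T+h$. Applying \eqref{weakL2} to $A=\{h>\lambda\}$ gives $|\{h>\lambda\}|\le(C_1\mu/\lambda)^2$. The Hardy-Littlewood maximal function $Mh$ satisfies the same bound with a larger constant, since $M$ is bounded on weak $L^2$.

For almost every $x\in B_1$ and every $y$ with $r=|x-y|\le\frac12$, the sub-mean value property on $B_r(y)\subset B_{2r}(x)$ and the Poincar\'e inequality give
\[
\phi_1(y)-\phi_1(x)\le\frac{4^n}{|B_{2r}|}\int_{B_{2r}(x)}|\phi_1-\phi_1(x)|\le Cr\,(T+Mh(x)).
\]
Recall that $-C_2T\le\phi_1\le0$. Choose $C_3\ge \max(1,C_1,2C_2)$ large and put $H=C_3Mh$. Then, for almost every $x\in B_1$,
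\begin{equation}\label{onesided}
\phi_1(y)\le\phi_1(x)+|x-y|\,(C_3T+H(x))\qquad\text{for all }y\in B_2 .
\end{equation}
We also have $|\{H>\lambda\}|\le(C_4\mu/\lambda)^2$. Set $\lambda_0=C_4\mu(2/v)^{1/2}$, $K=C_3T+\lambda_0$, and
\[
\phi(x)=\sup_{y\in B_2}\left(\phi_1(y)-K|x-y|\right),\qquad x\in B_1 .
\]
This function is $K$-Lipschitz, and $\phi_1\le\phi\le0$. Since $K\ge2C_2T$, only points with $|y-x|\le\frac12$ matter. So $\phi$ is a continuous supremum of the psh functions $\phi_1(\cdot+\xi)-K|\xi|$, $|\xi|\le\frac12$, and is psh.

By \eqref{onesided}, $\phi=\phi_1$ almost everywhere on $\{H\le\lambda_0\}$. Hence $Z=\{\phi\ne\phi_0\}\cap B_1$ has measure at most $v$, and Lemma \ref{contact} shows that $\phi$ is a barrier for $f1_{B_1\setminus Z}$. Finally, $|\nabla\phi|=|\nabla\phi_1|\le C_3T+H$ almost everywhere on $\{H\le\lambda_0\}$, and $|\nabla\phi|\le K$ elsewhere. We take $w=\min(H,\lambda_0)$.
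\end{proof}

The drift now enters. Fix $q$ and $b$ as in Theorem \ref{main}, and write $p=p_*$ and $\eta=\|b\|_{L^q}^{1/(n-1)}$. From here until the end of the proof of Theorem \ref{main}, constants depend on $n,q,\beta$. Define
\[
\sigma(v)=v^{\frac1n}\ell(v)+\eta v^{\frac1p},\qquad\|g\|_\sigma=\int_0^\infty\sigma(|\{g>\lambda\}|)\,d\lambda=\int_0^1g^*\,d\sigma
\]
for $g\ge0$ on $B_1$. The function $\sigma$ is increasing and concave on $[0,1]$. So $\|\cdot\|_\sigma$ is a Lorentz norm \cite[Chapter 2]{BS}, and it dominates the $L^1$ norm. Since $n\le p<2n$,
\begin{equation}\label{sigma}
(t/v)^{\frac1n}\sigma(v)\le\sigma(t)\le C(t/v)^{\frac1{2n}}\sigma(v),\qquad0<t\le v\le1 .
\end{equation}
The definition of $p_*$ is used in the following computation, which is carried out in the appendix.

\begin{lemma}\label{product}
If $0<v\le 1$ and $w^*(t)\le\mu\max(t,v)^{-1/2}$, then $\|bw\|_\sigma\le C\mu\,\sigma(v)^n/v$.
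\end{lemma}

For $h\in L^1(B_1)$, of either sign, let $\cost(h)$ be the infimum of all $L>0$ for which there is a psh function $\phi$ on $B_1$ such that
\begin{equation}\label{costdef}
|\phi|\le L\quad\text{and}\quad\phi\text{ is a barrier for }h+b\,(|\nabla\phi|-L)_+ .
\end{equation}
This quantity is monotone and positively homogeneous in $h$. It is also countably subadditive:
\[
\cost\Big(\sum h_k\Big)\le\sum\cost(h_k)\qquad\text{if }\sum\|h_k\|_{L^1}<\infty .
\]
For finite sums, add the barriers and use the triangle inequality. For infinite sums with $\sum L_k<\infty$, the barriers sum uniformly. The gradients of a uniformly convergent sequence of psh functions converge in $L^1_{loc}$, so Fatou's lemma applies.

Lemmas \ref{trunc} and \ref{product} can be summarized as follows. If $\int f^n\le m$ and $T\ge m^{1/n}\ell(v)$, then there is $f'=f1_Z+bw\ge0$, with $|Z|\le v$, such that
\begin{equation}\label{step}
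\cost(f-f')\le CT,\qquad\|f'\|_\sigma\le\sigma(v)\sup f+CT^{1-n}m\,\frac{\sigma(v)^n}{v}.
\end{equation}

\begin{proposition}\label{costbound}
For $f\ge0$ on $B_1$ we have $\cost(f)\le C(\cN(f)+\eta\|f\|_{p,1})$, whenever the right-hand side is finite. If $(n,q)=(2,\infty)$, the last term can be omitted.
\end{proposition}

\begin{proof}
We first prove
\begin{equation}\label{first}
\cost(f)\le C\|f\|_\sigma .
\end{equation}
Consider $f=1_E$ with $|E|>0$. Apply \eqref{step} with $m=|E|$, $v=\tau|E|$ and $T=A\sigma(|E|)$. By \eqref{sigma} we can fix $\tau\in(0,1)$, independent of $E$, so that $\sigma(v)\le\frac18\sigma(|E|)$. The condition $T\ge m^{1/n}\ell(v)$ holds if $A\ge1+\log(1/\tau)$. The last term in \eqref{step} is at most $CA^{1-n}\tau^{-1}\sigma(|E|)$, which is at most $\frac18\sigma(|E|)$ for large $A$. Thus
\[
\cost(1_E-f')\le C\sigma(|E|),\qquad\|f'\|_\sigma\le\tfrac14\sigma(|E|).
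\]
For a general $f$, let $E_k=\{f>2^k\}$, $k\in\mathbb Z$. Then $f\le\sum2^k1_{E_k}$ and $\sum2^k\sigma(|E_k|)\le2\|f\|_\sigma$. By subadditivity there is $f^{(1)}\ge0$ with
\[
\cost(f-f^{(1)})\le C\|f\|_\sigma,\qquad\|f^{(1)}\|_\sigma\le\tfrac12\|f\|_\sigma .
\]
Repeat this with $f^{(1)}$ in place of $f$, and so on. Summing the series $f=\sum_{k\geq0}(f^{(k)}-f^{(k+1)})$, where $f^{(0)}=f$, gives \eqref{first}.

To pass from $\|f\|_\sigma$ to the smaller quantity in the proposition, we choose $v_*\in[0,1]$ such that
\begin{equation}\label{cross}
\sigma(v)\le2\eta v^{\frac1p}\ \text{ for }v\le v_*,\qquad\sigma(v)\le Cv^{\frac1n}\ell(v)\ \text{ for }v\ge v_* .
\end{equation}
If $\eta=0$ or $p=n$, take $v_*=0$. Otherwise the function $R(v)=v^{1/n-1/p}\ell(v)$ tends to $0$ as $v\to0$ and satisfies $R(t)\le CR(v)$ for $t\le v$. In this case let $v_*$ be the smallest solution of $R=\eta$ in $(0,1]$, or $1$ if there is none.

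Assume $f\neq0$, and put $v_k=\max(v_*,e^{1-2^k})$ for $k\ge0$. Choose sets $B_1=A_0\supset A_1\supset\cdots$ with $|A_k|=v_k$, such that the values of $f$ on $A_k$ are at least as large as its values off $A_k$. For each $k$ with $v_k>v_*$, set
\[
f_k=f1_{A_k\setminus A_{k+1}},\qquad m_k=\int_0^{v_k}(f^*)^n,\qquad T_k=m_k^{\frac1n}\ell(v_{k+1}).
\]
Then $\int f_k^n\le m_k$, and $f_k\le(m_k/v_{k+1})^{1/n}$ almost everywhere. Apply \eqref{step} to $f_k$ with $v=v_{k+1}$. By \eqref{cross} we obtain $f_k'$ with $\cost(f_k-f_k')\le CT_k$ and $\|f_k'\|_\sigma\le CT_k$. Hence $\cost(f_k)\le CT_k$ by \eqref{first}.

Now $T_k\le C2^km_k^{1/n}$. For $k\ge1$, the interval $(v_k,v_{k-1})$ contributes at least $2^{k-1}m_k^{1/n}$ to $\cN(f)$. Also $m_0^{1/n}\le \cN(f)$, because $\int_0^t(f^*)^n\ge tm_0$. So $\sum T_k\le C\cN(f)$.

The remaining part of $f$ is carried by $\bigcap A_k$, which has measure $v_*$. By \eqref{cross} and \eqref{first}, its cost is at most $C\eta\|f\|_{p,1}$. This part vanishes when $v_*=0$, in particular when $(n,q)=(2,\infty)$.
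\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the right-hand side of \eqref{est} is finite and that $\sup_{\partial\Omega}u=0<\sup_\Omega u$. Take any $L>\cost(f)$ and a function $\phi$ satisfying \eqref{costdef} with $h=f$. By Proposition \ref{costbound}, it suffices to show $\sup_\Omega u\le CL$.

Fix $0<\tau<\sup_\Omega u$, and let $U=\{u>\tau\}\Subset\Omega$. Put $g=f+b(|\nabla\phi|-L)_+$, and let $\phi_\ve,g_\ve$ be the mollifications of $\phi,g$. Then $\det((\phi_\ve)_{i\bar j})^{1/n}\ge g_\ve$ on $U$ for small $\ve$. On $U$ define
\[
u_\ve=u+\phi_\ve,\qquad d=\det(-u_{i\bar j})^{\frac1n}1_{\Gamma^-},\qquad e_\ve=\big(d-g_\ve-b(|\nabla u_\ve|+L)\big)_+ .
\]
The function $d$ is bounded on $U$, and $0\le e_\ve\le d$. Almost everywhere we have $g_\ve\to g$ and $\nabla u_\ve\to\nabla u+\nabla\phi$. By \eqref{ineq},
\[
d-g-b(|\nabla u+\nabla\phi|+L)\le b\big(|\nabla u|-|\nabla\phi|-|\nabla u+\nabla\phi|\big)\le0 .
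\]
So $e_\ve\to0$ in $L^{2n}(U)$ by bounded convergence.

At a point of $U$ where $\nabla^2u_\ve\le0$, the matrix $(-u_{i\bar j})$ is the sum of the semipositive matrices $(-(u_\ve)_{i\bar j})$ and $((\phi_\ve)_{i\bar j})$. Minkowski's determinant inequality gives $\det(-(u_\ve)_{i\bar j})^{1/n}\le d-g_\ve$ there. With \eqref{realcomplex}, this yields
\[
|\det\nabla^2u_\ve|^{\frac1{2n}}\le2\,(b+e_\ve/L)\,(|\nabla u_\ve|+L)\qquad\text{on }U\cap\{\nabla^2u_\ve\le0\}.
\]
We finish with Alexandrov's argument \cite[Lemma 9.4]{GT}. Let $M_\ve=\frac12(\sup_Uu_\ve-\sup_{\partial U}u_\ve)$. The image of $U\cap\{\nabla^2u_\ve\le0\}$ under $\nabla u_\ve$ contains the ball $\{|\xi|<M_\ve\}$. By the area formula,
\[
\int_{|\xi|<M_\ve}\frac{d\xi}{(|\xi|+L)^{2n}}\le C\int_U(b+e_\ve/L)^{2n}\le C
\]
for small $\ve$. The left-hand side depends only on $M_\ve/L$ and tends to infinity with it. Hence $M_\ve\le CL$. Since $|\phi_\ve|\le L$, we get $\sup_\Omega u\le\tau+CL$. Let $\tau\to0$.
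\end{proof}

We next put the estimate in the form of \eqref{liu}.

\begin{corollary}\label{orlicz}
Let $q,\Omega,u,b$ be as in Theorem \ref{main}, and define
\[
F=\left(\det(-u_{i\bar j})^{\frac1n}-b|\nabla u|\right)_+^n\quad\text{on }\Gamma^-,\qquad F=0\quad\text{elsewhere}.
\]
Let $\Phi:\RR\to\RR^+$ be increasing with $\int_0^\infty\Phi^{-1/n}\le\Lambda$, and let $0<\delta<\frac1n$. Then
\begin{align*}
\sup_\Omega u\le\sup_{\partial\Omega}u&+C\min\Big\{1,\Big(\int F\Big)^\delta\Big\}+C\Lambda\Big(\int F\,\Phi(\log F)\Big)^{\frac1n}\\
&+C\|b\|_{L^q}^{\frac1{n-1}}\|F^{\frac1n}\|_{p_*,1},
\end{align*}
where $C$ depends on $n,q,\beta,\delta$. The last term is absent if $b=0$ or $(n,q)=(2,\infty)$.
\end{corollary}

\begin{proof}
Let $m=\int F$ and $I=\int F\Phi(\log F)$. Splitting according to whether $F^*\le t^{-1/2}$, we find
\[
\int_0^tF^*\le\min(t^{\frac12},m)+\frac{I}{\Phi(\frac12\log\frac1t)},\qquad0<t<1 .
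\]
Take $n$-th roots and integrate against $dt/t$. This gives $\cN(F^{1/n})\le C\min(1,m^\delta)+2\Lambda I^{1/n}$. Now apply Theorem \ref{main} with $f=F^{1/n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
On $\Gamma^-$, the arithmetic-geometric mean inequality gives
\[
n\mathcal D\det(-u_{i\bar j})^{\frac1n}\le-a^{i\bar j}u_{i\bar j}\le g^-+|V||\nabla u| .
\]
So \eqref{ineq} holds with $f=1_{\Gamma^-}g^-/(n\mathcal D)$ and $b=|V|/(n\mathcal D)$. Since $p>p_*\ge n$, H\"older's inequality gives
\begin{equation}\label{holder}
\cN(f)+\|f\|_{p_*,1}\le C\|f\|_{L^p},
\end{equation}
and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The proof uses the drift only through $\sup_tt^{1/q}b^*(t)$, which also controls $\|b\|_{L^{2n}}$. Hence Theorem \ref{main} and its corollaries remain true with the weak $L^q$ norm of $b$ in place of $\|b\|_{L^q}$.
\end{remark}

\section{Application to uniform estimates on Hermitian manifolds}\label{sec3}

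We localize near the minimum of $\varphi$, as in \cite{Bl,Sz,Liu}.

\begin{proof}[Proof of Theorem \ref{manifold}]
After decreasing $p$ we may assume $p_*<p<q$. Let $\varphi$ attain its minimum at $x_0$. Choose a coordinate ball $\bar B_1$ centered at $x_0$ on which
\[
c_0\ddc|z|^2\le\omega\le c_0^{-1}\ddc|z|^2,
\]
where $c_0>0$ depends only on $(M,\omega)$. Put
\[
u=\varphi(x_0)-\varphi+c_0(1-|z|^2),\qquad\Omega=\{u>0\}\cap B_1 .
\]
Then $u(x_0)=c_0$ and $u=0$ on $\partial\Omega$. We have $-\ddc u\le\omega+\ddc\varphi$ and $|\nabla\varphi|\le|\nabla u|+2c_0$. So on $\Gamma^-$,
\[
\det(-u_{i\bar j})^{\frac1n}\le C(f+b)+Cb|\nabla u| .
\]
Fix $r\in(p_*,p)$. Theorem \ref{main}, \eqref{holder} and H\"older's inequality give
\[
c_0\le C\|f+b\|_{L^r(\Omega)}\le C|\Omega|^{\frac1r-\frac1p}.
\]
Thus $|\Omega|\ge C^{-1}$. On $\Omega$ we have $\varphi\le\varphi(x_0)+c_0$. The standard bound $\int_M|\varphi|\,\omega^n\le C$ for $\omega$-psh functions with $\sup\varphi=0$ now gives $\varphi(x_0)\ge-C$.
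\end{proof}

\section{Sharpness of the exponents}\label{sec4}

In the examples below, $f$ and $b$ are concentrated in a thin tube around a complex hyperplane.

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $p=p_*>n$ and $z=(z_1,z')$. Given $\eta>0$, take $\ve$ so small that
\[
\delta:=\eta^{-n}\ve^{2-\frac{2n}p}<1\qquad\text{and}\qquad 4e\,\ve^2\le 1 .
\]
Let $0\le\zeta\le1$ be a continuous function with $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[3,\infty)$. Let $S\in C^1[0,\infty)$ solve
\[
S'(t)=\zeta(t)\left(\delta+\delta^{1-n}\min(S(t),1)^n\right),\qquad S(0)=0 .
\]
As long as $t\le2$ and $S\le1$, the function $y=S/\delta$ solves $y'=1+y^n$. This equation blows up at time $\int_0^\infty(1+y^n)^{-1}dy\le\frac\pi2<2$. Therefore $S\ge1$ on $[2,\infty)$. Define
\[
u_\ve(z)=1-|z'|^2-\int_0^{|z_1|^2/\ve^2}\frac{S(t)}{t}\,dt .
\]
This function is $C^2$, since $S$ is smooth near $0$ and $S(0)=0$.

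We have $u_\ve(0)=1$. At a point of $\partial B_1$ with $|z_1|^2\le\frac12$ we have $u_\ve\le\frac12$. If $|z_1|^2>\frac12$, the integral is at least $\log\frac1{4\ve^2}\ge1$, so $u_\ve\le0$. Hence $\sup_{B_1}u_\ve-\sup_{\partial B_1}u_\ve\ge\frac12$.

Let $E=\{z\in B_1:|z_1|^2\le3\ve^2\}$, so that $|E|\le C_n\ve^2$. With $S$ and $S'$ evaluated at $|z_1|^2/\ve^2$, a direct computation gives
\[
\det(-(u_\ve)_{i\bar j})=\ve^{-2}S',\qquad|\nabla u_\ve|\ge\frac{2S}{|z_1|}.
\]
The determinant vanishes outside $E$, and $|\nabla u_\ve|\ge S/\ve$ on $E$. Consequently
\[
\det(-(u_\ve)_{i\bar j})^{\frac1n}\le\left(\ve^{-\frac2n}\delta^{\frac1n}+\ve^{1-\frac2n}\delta^{\frac1n-1}|\nabla u_\ve|\right)1_E .
\]
Insert the value of $\delta$ and use $\frac{n-1}p+\frac1q=\frac12$. We find that \eqref{ineq} holds with
\[
f_\ve=\eta^{-1}\ve^{-\frac2p}1_E,\qquad b_\ve=\eta^{n-1}\ve^{-\frac2q}1_E .
\]
These functions have the stated norms, and $\cN(f_\ve)\le C\eta^{-1}\ve^{2/n-2/p}\log(1/\ve)\to0$. If \eqref{est} held with a power $\gamma>\frac1{n-1}$ of $\|b\|_{L^q}$, then letting $\ve\to0$ would give $\frac12\le C\eta^{(n-1)\gamma-1}$ for all small $\eta$. This is impossible.

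Finally, $u=1-|z|^2$ satisfies \eqref{ineq} with $f=0$ and $b=\frac1{2|z|}$. This drift belongs to $L^q(B_1)$ for every $q<2n$.
\end{proof}

\begin{remark}
The first term in \eqref{est} is needed already for $b=0$. Let $f>0$ be continuous, radial and nonincreasing on $\bar B_1$, and put
\[
u(z)=\frac1n\int_{|z|^{2n}}^1\Big(\int_0^t(f^*)^n\Big)^{\frac1n}\frac{dt}t .
\]
Then $\det(-u_{i\bar j})=f^n$, $u|_{\partial B_1}=0$ and $\sup u=\cN(f)/n$. Since $\cN$ is not bounded by the $L^n$ norm, $p_*=2$ is the threshold also in the case $(n,q)=(2,\infty)$, which Theorem \ref{sharp} leaves out.
\end{remark}

\appendix
\section{Proofs of two auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{contact}]
Fix $a$. After a linear change of coordinates, $\Delta_a$ is a positive multiple of the Laplacian. For a subharmonic function $\phi$ with $\phi(x)>-\infty$, the mean of $\phi$ over $\partial B_r(x)$ equals
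\[
\phi(x)+c_n\int_0^rt^{1-2n}\,\Delta\phi(B_t(x))\,dt .
\]
So, for almost every $x$, the difference between this mean and $\phi(x)$, divided by $r^2$, converges as $r\to0$ to a fixed positive multiple of the density of the absolutely continuous part of $\Delta\phi$. The same holds for $\tilde\phi$. At a point where $\tilde\phi=\phi$, the difference for $\tilde\phi$ is at least the one for $\phi$. Hence the density of $\Delta_a\tilde\phi$ is at least $g$ almost everywhere on $\{\tilde\phi=\phi\}$. Since $\Delta_a\tilde\phi$ is a nonnegative measure, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{product}]
We have $(bw)^*(t)\le b^*(t/2)\,w^*(t/2)$ and $b^*(t)\le\eta^{n-1}t^{-1/q}$. Concavity gives $\sigma'(t)\le\sigma(t)/t$. Therefore
\[
\|bw\|_\sigma\le C\mu\,\eta^{n-1}\int_0^1t^{-\frac1q}\max(t,v)^{-\frac12}\,\sigma(t)\,\frac{dt}t .
\]
Suppose first that $(n,q)\ne(2,\infty)$, so that $\frac1q<\frac1{2n}$ and $\frac1n<\frac12+\frac1q$. By \eqref{sigma}, we have $\sigma(t)\le C(t/v)^{1/(2n)}\sigma(v)$ on $(0,v)$ and $\sigma(t)\le(t/v)^{1/n}\sigma(v)$ on $(v,1)$. Both parts of the integral are then at most $Cv^{-1/2-1/q}\sigma(v)$. Since $-\frac12-\frac1q=\frac{n-1}p-1$, we obtain
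\[
\|bw\|_\sigma\le C\mu\,(\eta v^{\frac1p})^{n-1}\frac{\sigma(v)}v\le C\mu\,\frac{\sigma(v)^n}v .
\]
If $(n,q)=(2,\infty)$, then $\eta\le\beta$ and $\sigma(t)\le Ct^{1/2}\ell(t)$. The integral is at most $C\ell(v)^2\le C\sigma(v)^2/v$.
\end{proof}

\end{document}
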